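\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Pontryagin duality and polynomial growth of strong hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commutative hypergroup $K$ is called strong if its characters form a hypergroup $\widehat K$ under pointwise multiplication. In 1975, Jewett obtained Pontryagin duality for such $K$ under the further hypothesis that the second dual is a hypergroup, too. We remove this hypothesis: every strong hypergroup is canonically isomorphic to its second dual. Moreover, every bounded multiplicative function on $K$ is Hermitian, $L^1(K)$ is symmetric, and the spectrum of the Fourier algebra is $K$. The main step is to prove that $\widehat K$ has polynomial growth and even satisfies volume doubling. If $K$ is compact, then a finite symmetric set of nontrivial characters of total Plancherel weight $w$ generates growth of degree at most $w-1$; this bound is attained for every real $w\geq2$. The proof combines a second order operator on $K$, a quadratic minimization problem and a Bernstein type inequality for characters. No countability or smoothness assumptions are made.
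\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Basic setting and the duality problem}

Throughout, hypergroups are those of Jewett \cite{Je75} and Bloom and Heyer \cite{BH95}. Thus a commutative hypergroup is a locally compact Hausdorff space $K$ with a commutative, associative and weakly continuous convolution of measures, a unit $e$ and an involution $x\mapsto\bar x$. Each $\delta_x*\delta_y$ is a probability measure with compact support, and this support is denoted by $x*y$. Two of the axioms will be particularly important:
\begin{enumerate}[(S1)]
\item $e\in x*y$ if and only if $y=\bar x$;
\item $x*y$ depends continuously on $(x,y)$ in the Michael topology; in particular, $\{y:x*y\subseteq U\}$ is open whenever $U$ is open.
\end{enumerate}
As usual, $f(x*y):=\int f\dd(\delta_x*\delta_y)$. For sets we put $A*B:=\bigcup_{x\in A,y\in B}x*y$ and $A^n:=A*\dots*A$, and $A$ is symmetric if it is invariant under the involution.

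The facts collected in the next two paragraphs can be found in \cite{Je75} and \cite[Chapters 1 and 2]{BH95}. The set $A*B$ is compact if both factors are compact, and it is open if one factor is open. One has $z\in x*y$ if and only if $x\in z*\bar y$, and $\supp(\mu_1*\mu_2)=\supp\mu_1*\supp\mu_2$ for positive measures with compact support. A symmetric open set $H$ with $H*H\subseteq H$ is closed. There is a Haar measure $m$, unique up to a factor; it has full support and is invariant under the involution. If $g\in C_c(K)$, then $\delta_x*(gm)$ has the density $g_x:=g(\bar x*\cdot)$, and $x\mapsto g_x$ is continuous into $L^1(m)$.

Let $\mathcal X^b(K)$ be the set of bounded continuous functions $\gamma\neq0$ with $\gamma(x*y)=\gamma(x)\gamma(y)$. Such functions satisfy $|\gamma|\leq1=\gamma(e)$. The Hermitian ones, i.e., those with $\gamma(\bar x)=\overline{\gamma(x)}$, are the \emph{characters}. They separate the points of $K$ and form a locally compact space
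\[
\Gamma:=\widehat K
\]
under locally uniform convergence. The Plancherel measure $\pi$ on $\Gamma$ makes the Fourier transform $\hat f(\gamma)=\int f\bar\gamma\dd m$ a unitary map $L^2(m)\to L^2(\pi)$. The inverse transform
\[
\check\mu(x):=\int_\Gamma\gamma(x)\dd\mu(\gamma)
\]
is injective on bounded measures. For $h\in C_c(\Gamma)$, the function $\check h:=(h\pi)^\vee$ belongs to $C_0(K)\cap L^2(m)$, and $\|\check h\|_2=\|h\|_2$.

$K$ is called \emph{strong} if $\Gamma$ is a hypergroup whose unit is the constant character $\one$, whose involution is complex conjugation and whose convolution linearizes products:
\begin{equation}\label{eq:strong}
\xi(x)\gamma(x)=\int_\Gamma\eta(x)\dd(\delta_\xi*\delta_\gamma)(\eta)\qquad(\xi,\gamma\in\Gamma,\ x\in K).
\end{equation}
For $x\in K$ let $\tilde x(\gamma):=\gamma(x)$. The classical duality result is the following; see \cite[Section 12.4]{Je75} or \cite[Section 2.4]{BH95}.

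\begin{theorem}[Jewett]\label{thm:jewett}
Let $K$ be strong. Then $\pi$ is a Haar measure of $\Gamma$, and $x\mapsto\tilde x$ is a homeomorphism of $K$ onto the support of the Plancherel measure in $\widehat\Gamma$. If $\Gamma$ is strong as well, then this map is a hypergroup isomorphism of $K$ onto $\widehat\Gamma$.
\end{theorem}

In the latter case, $K$ is called a \emph{Pontryagin hypergroup}. The duality problem asks whether the second hypothesis is needed: \emph{is every strong hypergroup a Pontryagin hypergroup?} As far as we know, this has remained undecided even for compact $K$. We show that the answer is affirmative for all $K$.

\subsection{Earlier results and outline of the paper}

For discrete $K$ there is no difficulty, because the Plancherel measure of the compact hypergroup $\Gamma$ has full support. Beyond this case, the Pontryagin property was studied by Zeuner \cite{Ze91}, and it has been verified for many classes by computing the dual. We mention orbit hypergroups of Abelian groups \cite{HHL79,Vu26}, the Jacobi and Bessel--Kingman hypergroups \cite{La83,BH95}, the Dunkl--Ramirez examples (cf.\ \cite{BFL14}) and extensions by hyperfields \cite{HKTY16}. Accordingly, ``strong'' and ``Pontryagin'' appear as separate conditions in \cite{BH95,BFL14,HKTY16}.

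Two related issues arise in Banach algebra theory. The work of Chilana and Ross on spectral synthesis \cite{CR78} concerns hypergroups for which the whole structure space $\mathcal X^b(K)$ of $L^1(K)$ is the dual hypergroup; thus $\mathcal X^b(K)=\widehat K$ is required in addition to strongness. Muruganandam \cite{Mu07} identified the spectrum of the Fourier algebra with $K$ for a class which includes the Jacobi and Bessel--Kingman hypergroups. We obtain both properties for every strong hypergroup.

The closest general result is due to Vogel \cite{Vo87} and Voit \cite{Vo88}: on a commutative hypergroup of subexponential growth, every bounded multiplicative function lies in the support of the Plancherel measure. Hence it suffices to control $\pi(B^n)$ for compact $B\subseteq\Gamma$. For Abelian groups this is elementary. Commutative hypergroups, however, can grow exponentially, and this may happen even when there are positive product formulas in both variables (Example~\ref{ex:q}). Our main task is to show that it cannot happen for strong hypergroups.

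In Section~\ref{sec:operator}, we fix a function $\eps\geq0$ on $K$ which plays the role of a squared distance from $e$, and we use (S2) to construct second order operators that have the characters as eigenfunctions. The idea of extracting such an operator from the support axioms is known from the work of Connett and Schwartz on polynomial product formulas on an interval \cite{CS90}. We use the carr\'e du champ formalism (see \cite{BGL14}), so no differentiable structure is needed.

In Section~\ref{sec:growth}, a minimization problem and the axiom (S1) for $\Gamma$ single out an operator for which the squared gradient of $\eps$ is at least a multiple of $\eps$ near $e$. This has two consequences. The characters of word length at most $n$ have real part at least $1/2$ on $\{\eps\leq c/n^2\}$, and the Haar measure of this set decays at most polynomially. Polynomial growth then follows from Plancherel's theorem (Theorem~\ref{thm:growth}).

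Section~\ref{sec:duality} contains the duality theorem (Theorem~\ref{thm:duality}) and its corollaries, and Section~\ref{sec:open} lists some remaining questions.

\section{Second order operators on a strong hypergroup and the role of the support axiom}\label{sec:operator}

From now on, $K$ is strong. In this section and the next, we fix $g\in C_c(\Gamma)$ with $g\geq0$, $g(\bar\gamma)=g(\gamma)$ and $\int g\dd\pi=1$, and we put
\[
\nu:=g\pi,\qquad C:=\supp g\cup\{\one\},\qquad\Gamma_0:=\bigcup_{n\geq1}C^n,\qquad t:=\check\nu,\qquad\eps:=1-t.
\]
Then $t\in C_0(K)\cap L^2(m)$ is real, $0\leq\eps\leq2$, $\eps(e)=0$ and $\eps(\bar y)=\eps(y)$. The sets $\{\eps\leq r\}$ with $r<1$ are compact.

Let $O:=\{g>0\}$. The continuous density $g^{*k}$ of $\nu^{*k}$ is positive exactly on $O^k$. The union of the sets $O^k$ is open, symmetric and stable under products, and it contains $\one$. Hence it is closed, contains $C$ and equals $\Gamma_0$. Consequently, every compact subset of $\Gamma_0$ lies in some $C^n$, and some finite sum of the functions $g^{*k}$ has a positive lower bound on it.

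Let $\mathcal A$ be the space of all $\check\mu$, where $\mu$ is a complex measure with compact support in $\Gamma_0$. By \eqref{eq:strong}, $(\mu_1*\mu_2)^\vee=\check\mu_1\check\mu_2$. So $\mathcal A$ is a unital algebra of bounded continuous functions on $K$, closed under complex conjugation.

\begin{lemma}\label{lma:local}
If $\eps(y)=0$, then $\eta(y)=1$ for all $\eta\in\Gamma_0$. Moreover, for all $f\in\mathcal A$, $x\in K$ and $\delta>0$ there is $r>0$ such that
\[
|f(z)-f(x)|<\delta\qquad\text{whenever }\eps(y)\leq r\text{ and }z\in x*y.
\]
\end{lemma}

\begin{proof}
Let $\eps(y)=0$. Then $\int\eta(y)\dd\nu^{*k}(\eta)=t(y)^k=1$ for all $k$, which gives the first assertion. Therefore $F(x*y)=F(x)$ for all $F\in\mathcal A$. Taking $F=|f-f(x)|^2$, we see that $f=f(x)$ on $x*y$. Thus the set of all $y$ with $x*y\subseteq\{|f-f(x)|<\delta\}$ contains $\{\eps=0\}$. It is open by (S2), so by compactness it contains $\{\eps\leq r\}$ for some $r>0$.
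\end{proof}

Until Theorem~\ref{thm:growth}, we assume that
\begin{equation}\label{eq:nondeg}
\eps\text{ takes arbitrarily small positive values}.
\end{equation}
The opposite case will turn out to be trivial. For $0<\eps(y)\leq1/2$ define
\[
\lambda_y(\eta):=\frac{1-\re\eta(y)}{\eps(y)}\geq0\qquad(\eta\in\Gamma_0).
\]
We regard these functions as elements of the real Fr\'echet space $C(\Gamma_0)$ with locally uniform convergence.

\begin{lemma}\label{lma:compact}
The set $\{\lambda_y:0<\eps(y)\leq1/2\}$ is relatively compact in $C(\Gamma_0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:strong}, we have $\int\lambda_y\dd\nu^{*k}=(1-t(y)^k)/\eps(y)\leq k$. Hence, for each $n$, the integrals $\int_{C^n}\lambda_y\dd\pi$ are bounded uniformly in $y$. Furthermore,
\begin{equation}\label{eq:mean}
\int\lambda_y\,g_\eta\dd\pi=\int\lambda_y\dd(\delta_\eta*\nu)=\frac{1-t(y)\re\eta(y)}{\eps(y)}=1+t(y)\lambda_y(\eta).
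\end{equation}
Since $t(y)\geq1/2$, we obtain for $\eta,\eta'\in C^n$ that
\[
\lambda_y(\eta)\leq2\|g\|_\infty\int_{C^{n+1}}\lambda_y\dd\pi,\qquad
|\lambda_y(\eta)-\lambda_y(\eta')|\leq2\|g_\eta-g_{\eta'}\|_1\max_{C^{n+1}}\lambda_y.
\]
The first estimate gives uniform boundedness on compact sets, and the second then gives equicontinuity. The Arzel\`a--Ascoli theorem applies.
\end{proof}

For $0<r\leq1/2$, let $\mathcal G_r$ be the closed convex hull of $\{\lambda_y:0<\eps(y)\leq r\}$. By \eqref{eq:nondeg} and Lemma~\ref{lma:compact}, the set $\mathcal G:=\bigcap_r\mathcal G_r$ is nonempty, compact and convex. Every $\lambda\in\mathcal G$ satisfies
\begin{equation}\label{eq:lambda}
\lambda\geq0,\qquad\lambda(\one)=0,\qquad\lambda(\bar\eta)=\lambda(\eta),\qquad\int\lambda\dd(\delta_\eta*\nu)=1+\lambda(\eta).
\end{equation}
Indeed, by \eqref{eq:mean} the last integral lies between $1+(1-r)\lambda(\eta)$ and $1+\lambda(\eta)$ for all $\lambda\in\mathcal G_r$. In particular, $\int\lambda\dd\nu=1$.

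Now fix $\lambda\in\mathcal G$, and define on $\mathcal A$
\[
L\check\mu:=-(\lambda\mu)^\vee,\qquad Q(f_1,f_2):=\tfrac12\bigl(L(f_1f_2)-f_1Lf_2-f_2Lf_1\bigr).
\]
Since $C(\Gamma_0)$ is metrizable, $\lambda$ is the limit of a sequence $(\lambda_j)_{j\geq2}$, where $\lambda_j$ is a finite convex combination $\sum_ia_i\lambda_{y_i}$ with $0<\eps(y_i)\leq1/j$. With this combination we associate
\[
\sigma_j:=\sum_i\frac{a_i}{2\eps(y_i)}(\delta_{y_i}+\delta_{\bar y_i}),\qquad
L_jF(x):=\int\bigl(F(z)-F(x)\bigr)\dd(\delta_x*\sigma_j)(z).
\]
Then $L_j\eta=-\lambda_j(\eta)\eta$ for $\eta\in\Gamma_0$. Hence $L_jf\to Lf$ uniformly on $K$ for every $f\in\mathcal A$, and
\begin{equation}\label{eq:Q}
Q(f_1,f_2)(x)=\lim_{j\to\infty}\frac12\int\bigl(f_1(z)-f_1(x)\bigr)\bigl(f_2(z)-f_2(x)\bigr)\dd(\delta_x*\sigma_j)(z)
\end{equation}
uniformly in $x$. In particular, $Q(\cdot,\cdot)(x)$ is positive semidefinite on real functions.

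\begin{lemma}\label{lma:chain}
Let $f=(f_1,\dots,f_k)$ consist of real functions in $\mathcal A$, let $x\in K$, and let $\Phi$ be of class $C^2$ near $f(x)$. Then $L_j(\Phi\circ f)(x)$ is defined for large $j$ and converges to
\[
\sum_i\partial_i\Phi(f(x))\,Lf_i(x)+\sum_{i,l}\partial_i\partial_l\Phi(f(x))\,Q(f_i,f_l)(x).
\]
If $\Phi\in C^2(\mathbb R^k)$, then $L_j(\Phi\circ f)(x)$ is bounded uniformly in $j$ and $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lma:local}, the maximum of $|f(z)-f(x)|$ on $\supp(\delta_x*\sigma_j)$ tends to $0$. By \eqref{eq:Q}, the integrals $\int|f(z)-f(x)|^2\dd(\delta_x*\sigma_j)(z)$ are bounded uniformly in $j$ and $x$. Both assertions now follow by integrating the second order Taylor expansion of $\Phi$ at $f(x)$.
\end{proof}

The positivity in \eqref{eq:strong} turns this chain rule into a bound for eigenvalues and gradients. Put $\Lambda:=\max_{C^2}\lambda$, and note that $\Lambda\geq\int\lambda\dd\nu=1$.

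\begin{proposition}\label{prp:gradient}
For $n\geq2$ one has $\lambda\leq\binom n2\Lambda$ on $C^n$. If $n\geq1$, $\gamma\in C^n$ and $u=\re\gamma$, then
\[
Q(u,u)\leq3\Lambda n^2\quad\text{on }K.
\]
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_n\in C$. Lemma~\ref{lma:chain}, applied to their real and imaginary parts, and the definition of $Q$ give
\[
L(\gamma_1\cdots\gamma_n)=\sum_{i<l}L(\gamma_i\gamma_l)\prod_{k\neq i,l}\gamma_k-(n-2)\sum_iL\gamma_i\prod_{k\neq i}\gamma_k.
\]
Let $\rho:=\delta_{\gamma_1}*\dots*\delta_{\gamma_n}$, and let $\rho_{il}$ be the same product without the factors $i$ and $l$. By the injectivity of the inverse transform,
\[
\lambda\rho=\sum_{i<l}\bigl(\lambda\cdot(\delta_{\gamma_i}*\delta_{\gamma_l})\bigr)*\rho_{il}-(n-2)\Bigl(\sum_i\lambda(\gamma_i)\Bigr)\rho\leq\binom n2\Lambda\rho
\]
as measures. Since $\lambda$ is continuous, $\lambda\leq\binom n2\Lambda$ on $\supp\rho$. These supports cover $C^n$.

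For the second assertion, observe that $u^2$ is the inverse transform of a probability measure on $C^{2n}$, and that $\lambda\leq2\Lambda n^2$ on $C^{2n}\supseteq C^n$. Hence
\[
Q(u,u)=\tfrac12L(u^2)+\lambda(\gamma)u^2\leq\Lambda n^2+2\Lambda n^2.\qedhere
\]
\end{proof}

\section{An extremal operator, a Bernstein type inequality and the growth of the Plancherel measure}\label{sec:growth}

So far, $\lambda\in\mathcal G$ was arbitrary. We now choose it so that $Q(\eps,\eps)$ is bounded from below. Recall that if $K$ is compact and $m(K)=1$, then $\Gamma$ is discrete and $\pi(\{\xi\})=1/(\delta_\xi*\delta_{\bar\xi})(\{\one\})$.

\begin{proposition}\label{prp:extremal}
There are $\lambda\in\mathcal G$, $d>0$ and $r_0\in(0,1/2]$ such that
\begin{equation}\label{eq:key}
Q(\eps,\eps)\geq\frac{\eps(2-\eps)}d\quad\text{on }\{\eps\leq r_0\}.
\end{equation}
Suppose, in addition, that $K$ is compact, $m(K)=1$ and $g=\chi_S/\pi(S)$ for a finite symmetric set $S\subseteq\Gamma\setminus\{\one\}$. Then one can take $d=\pi(S)-1$.
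\end{proposition}

\begin{proof}
Let $\xi$ and $\gamma$ be independent random characters with law $\nu$. Given $\xi$ and $\gamma$, let $\eta$ have law $\delta_\xi*\delta_\gamma$. For $\lambda\in\mathcal G$ put
\[
D_\lambda:=\lambda(\eta)-\lambda(\xi)-\lambda(\gamma).
\]
By \eqref{eq:lambda},
\begin{equation}\label{eq:centered}
\E[D_\lambda\mid\xi]=\E[D_\lambda\mid\gamma]=0.
\end{equation}

We first show that $\E[D_\lambda^2]>0$. There is $\xi_0\in\supp\nu$ with $\lambda(\xi_0)>0$. The continuous function
\[
(\xi,\gamma)\mapsto\int\bigl(\lambda(\eta)-\lambda(\xi)-\lambda(\gamma)\bigr)^2\dd(\delta_\xi*\delta_\gamma)(\eta)
\]
is positive at $(\xi_0,\bar\xi_0)\in\supp(\nu\otimes\nu)$. Indeed, $\one\in\xi_0*\bar\xi_0$ by (S1), and the integrand equals $4\lambda(\xi_0)^2$ at $\eta=\one$. This proves the claim.

Choose $\lambda$ which minimizes $\E[D_\lambda^2]$ on the compact set $\mathcal G$, and let $b>0$ be the minimum. Since $\mathcal G$ is convex and $D_\lambda$ is linear in $\lambda$, minimality and \eqref{eq:centered} imply
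\begin{equation}\label{eq:variational}
\E[D_\lambda\,\lambda'(\eta)]=\E[D_\lambda D_{\lambda'}]\geq b\qquad(\lambda'\in\mathcal G).
\end{equation}
Let $L$ and $Q$ belong to this $\lambda$. For $y\in K$, \eqref{eq:strong} gives
\[
\E[\lambda(\eta)\eta(y)]=-L(t^2)(y),\qquad\E[\lambda(\xi)\eta(y)]=\E[\lambda(\gamma)\eta(y)]=-t(y)Lt(y).
\]
Since $Q(\eps,\eps)=Q(t,t)$ is real, it follows that
\begin{equation}\label{eq:Qformula}
2Q(\eps,\eps)(y)=-\E[D_\lambda\re\eta(y)].
\end{equation}
As $\E[D_\lambda]=0$, the right-hand side equals $\eps(y)\E[D_\lambda\,\lambda_y(\eta)]$ for $0<\eps(y)\leq1/2$. If $0<\eps(y_i)\to0$, then a subsequence of $(\lambda_{y_i})$ converges to an element of $\mathcal G$ by Lemma~\ref{lma:compact}. Therefore \eqref{eq:variational} yields
\[
\liminf_{\eps(y)\to0+}\frac{Q(\eps,\eps)(y)}{\eps(y)}\geq\frac b2.
\]
Since $Q(\eps,\eps)\geq0$ everywhere, every $d>4/b$ satisfies \eqref{eq:key} with a suitable $r_0$.

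Now consider the compact case, and let $p:=1/\pi(S)$. The event $\eta=\one$ forces $\gamma=\bar\xi$. For $\xi_0\in S$, the probability that $\xi=\xi_0$ and $\eta=\one$ is
\[
\frac{\nu(\{\xi_0\})^2}{\pi(\{\xi_0\})}=p\,\nu(\{\xi_0\}).
\]
Hence $Z:=\chi_{\{\eta=\one\}}-p$ satisfies $\E[Z^2]=p(1-p)$ and $\E[D_\lambda Z]=-2p$. The Cauchy--Schwarz inequality gives $4p^2\leq bp(1-p)$. Thus $d:=\pi(S)-1=(1-p)/p$ is positive and $d\geq4/b$. If this inequality is strict, we are done. Otherwise $D_\lambda=-2Z/(1-p)$ almost surely, and \eqref{eq:Qformula} becomes
\[
Q(\eps,\eps)=\frac{p-pt^2}{1-p}=\frac{\eps(2-\eps)}d\quad\text{on all of }K.\qedhere
\]
\end{proof}

We keep $\lambda$, $d$ and $r_0$ as in Proposition~\ref{prp:extremal}. On a Riemannian manifold, a gradient inequality of \L ojasiewicz type such as \eqref{eq:key} would connect $y$ to $\{\eps=0\}$ by a path of length $O(\sqrt{\eps(y)})$. In our setting, a maximum principle takes the place of this path.

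\begin{proposition}[Bernstein type inequality]\label{prp:bernstein}
If $n\geq1$, $\gamma\in C^n$ and $\eps(y)\leq r_0/4$, then
\[
1-\re\gamma(y)\leq8n\sqrt{d\Lambda\,\eps(y)}.
\]
\end{proposition}

\begin{proof}
Put $u:=\re\gamma$, $A:=4n\sqrt{d\Lambda}$ and
\[
\varphi(r):=\frac{A\sqrt r}{1-\sqrt{r/r_0}}\qquad(0\leq r<r_0).
\]
Then $\varphi'(r)\geq A/(2\sqrt r)$ for $r>0$, and $\varphi(r)\leq2A\sqrt r$ for $r\leq r_0/4$. It suffices to show that $F:=1-u-\varphi(\eps)$ is nonpositive on $\{\eps<r_0\}$.

Suppose not. By Lemma~\ref{lma:local}, $F$ vanishes on $\{\eps=0\}$. Since $\varphi(r)\to\infty$ as $r\to r_0$, it is negative outside a compact set $\{\eps\leq r_1\}$ with $r_1<r_0$. So $F$ attains its maximum at a point $x$ with $0<\eps(x)<r_0$.

Let $G:=F-F(x)$ and $M>0$. For large $j$, Lemma~\ref{lma:local} shows that $\eps<r_0$ and $-1/M\leq G\leq0$ on $\supp(\delta_x*\sigma_j)$. Hence $G+MG^2\leq0$ there, and
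\[
L_jG(x)+ML_j(G^2)(x)\leq0.
\]
By Lemma~\ref{lma:chain}, $L_jG(x)$ has a finite limit and
\[
L_j(G^2)(x)\to2Q(u_1,u_1)(x),\qquad\text{where }u_1:=u+\varphi'(\eps(x))\,\eps\in\mathcal A.
\]
As $M$ is arbitrary, $Q(u_1,u_1)(x)=0$. Positive semidefiniteness and \eqref{eq:key} now imply
\[
Q(u,u)(x)=\varphi'(\eps(x))^2\,Q(\eps,\eps)(x)\geq\frac{A^2}{4\eps(x)}\cdot\frac{\eps(x)}d=4\Lambda n^2.
\]
This contradicts Proposition~\ref{prp:gradient}.
\end{proof}

The second consequence of \eqref{eq:key} concerns the volumes $v(r):=m(\{\eps\leq r\})$, which are positive and finite for $0<r<1$. The argument follows the pattern of the monotonicity formulas of geometric analysis.

\begin{proposition}\label{prp:volume}
There is $M_0>0$ such that
\[
v(R)\leq M_0\Bigl(\frac Rr\Bigr)^{d/2}v(r)\qquad(0<r\leq R\leq r_0/4).
\]
\end{proposition}

\begin{proof}
Let $0<r<r_0$ and $F:=(r-\eps)_+^3\in C_c(K)$. The invariance of $m$ gives $\int L_jF\dd m=0$. All $L_jF$ vanish outside the compact set $\{\eps\leq r\}*\{\eps\leq1/2\}$. So Lemma~\ref{lma:chain} and dominated convergence yield
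\begin{equation}\label{eq:divergence}
\int(r-\eps)_+^2\,L\eps\dd m=2\int(r-\eps)_+\,Q(\eps,\eps)\dd m.
\end{equation}
The function $W(r):=\int(r-\eps)_+^2\dd m$ is positive and continuously differentiable, and
\[
rW'(r)-2W(r)=2\int(r-\eps)_+\,\eps\dd m.
\]
Moreover, $L\eps(x)=\int\lambda(\eta)\re\eta(x)\dd\nu(\eta)\leq1$. Thus \eqref{eq:divergence} and \eqref{eq:key} imply $W(r)\geq\frac{2-r}d\bigl(rW'(r)-2W(r)\bigr)$, whence
\[
\frac{rW'(r)}{W(r)}\leq2+\frac d{2-r}\leq2+\frac d2+\frac{dr}2.
\]
Integration gives $W(2R)\leq\exp(dR)\,(2R/r)^{2+d/2}\,W(r)$. It remains to note that $R^2v(R)\leq W(2R)$ and $W(r)\leq r^2v(r)$.
\end{proof}

We can now prove the growth theorem. The assumption \eqref{eq:nondeg} is no longer in force.

\begin{theorem}\label{thm:growth}
Let $K$ be a strong hypergroup.
\begin{enumerate}[(i)]
\item For every compact $B\subseteq\widehat K$ there is $d\geq0$ with $\pi(B^n)=O(n^d)$.
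\item If $K$ is compact, $m(K)=1$ and $S\subseteq\widehat K\setminus\{\one\}$ is nonempty, finite and symmetric, then
\[
\pi\bigl((S\cup\{\one\})^n\bigr)=O\bigl(n^{\pi(S)-1}\bigr).
\]
\item For every compact symmetric neighborhood $B$ of $\one$ there is $M>0$ such that $\pi(B^{2n})\leq M\pi(B^n)$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i), choose $g$ with $B\subseteq C$. In (ii), choose $g=\chi_S/\pi(S)$. In (iii), choose $g$ with $B\subseteq C\subseteq B^2$, which is possible because $B^2$ is a neighborhood of $B$. Then $B^n\subseteq C^n\subseteq B^{2n}$, so the doubling inequality for $C$ implies the one for $B$. In all three cases, it therefore suffices to study $\pi(C^n)$.

Let $V\subseteq K$ be compact with $m(V)>0$, and suppose that $\re\gamma\geq1/2$ on $V$ for every $\gamma\in C^n$. Then $|\widehat{\chi_V}|\geq m(V)/2$ on $C^n$, and Plancherel's theorem gives
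\begin{equation}\label{eq:plancherel}
\pi(C^n)\leq\frac4{m(V)}.
\end{equation}

If \eqref{eq:nondeg} fails, then $V=\{\eps=0\}$ is compact and open. By Lemma~\ref{lma:local}, it is admissible for every $n$. So $\pi(C^n)$ is bounded, and all assertions hold.

Now assume \eqref{eq:nondeg}. Choose $c\in(0,r_0/4]$ with $8\sqrt{d\Lambda c}\leq1/2$. By Proposition~\ref{prp:bernstein}, we may take $V=\{\eps\leq c/n^2\}$ in \eqref{eq:plancherel}. Together with Proposition~\ref{prp:volume}, this gives
\begin{equation}\label{eq:upper}
\pi(C^n)\leq\frac4{v(c/n^2)}\leq\frac{4M_0}{v(c)}\,n^d.
\end{equation}
This proves (i) and, by the second part of Proposition~\ref{prp:extremal}, also (ii).

For (iii), we need a matching lower bound. Let $T_n$ be the Chebyshev polynomial of the first kind, and let
\[
F_n(s):=\frac{1-T_n(s)}{n^2(1-s)}.
\]
This normalized Fej\'er kernel is a polynomial of degree $n-1$ with $F_n(1)=1$ and
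\[
0\leq F_n(s)\leq\min\Bigl\{1,\frac2{n^2(1-s)}\Bigr\}\qquad(-1\leq s<1).
\]
Fix an integer $k>d/4$, and put $f:=t\,F_n(t)^k$. Then $f=\check h$, where $h$ is a linear combination of $g,g^{*2},\dots,g^{*kn}$ and is therefore supported in $C^{kn}$. Hence
\[
1=f(e)=\int h\dd\pi\leq\pi(C^{kn})^{1/2}\|f\|_2.
\]
Let $a:=c/n^2$. Split $K$ into $\{\eps\leq a\}$, the sets $\{2^{i-1}a<\eps\leq\min(2^ia,c)\}$ with $i\geq1$, and $\{\eps>c\}$. Proposition~\ref{prp:volume} gives
\[
\|f\|_2^2\leq v(a)\Bigl(1+M_0\sum_{i\geq1}2^{id/2}\Bigl(\frac4{2^ic}\Bigr)^{2k}\Bigr)+\Bigl(\frac2{cn^2}\Bigr)^{2k}\|t\|_2^2\leq M_1v(a).
\]
Here $M_1$ does not depend on $n$, because $4k>d$ and $v(a)\geq v(c)n^{-d}/M_0$. Thus $\pi(C^{kn})\geq1/(M_1v(a))$. Using \eqref{eq:upper} and Proposition~\ref{prp:volume} once more, we obtain
\[
\pi(C^{4kn})\leq\frac{4M_0(4k)^d}{v(a)}\leq M_2\,\pi(C^{kn})
\]
with $M_2$ independent of $n$. For $N\geq k$, the choice $n=\lfloor N/k\rfloor$ gives $\pi(C^{2N})\leq M_2\,\pi(C^N)$. The finitely many smaller $N$ only affect the constant.
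\end{proof}

\begin{example}[ultraspherical polynomials]\label{ex:ultra}
Let $\alpha\geq-1/2$. The interval $[-1,1]$ carries a strong hypergroup whose characters are the ultraspherical polynomials $P_n$, normalized by $P_n(1)=1$, and whose Haar probability measure is proportional to $(1-x^2)^\alpha\dd x$ \cite{La83,BH95}. For $S=\{P_1\}$ we have
\[
\pi(S)=\Bigl(\int x^2\dd m(x)\Bigr)^{-1}=2\alpha+3,\qquad(S\cup\{\one\})^n=\{P_0,\dots,P_n\}.
\]
Since $\pi(\{P_n\})$ is of order $n^{2\alpha+1}$, the growth is of exact order $n^{2\alpha+2}=n^{\pi(S)-1}$. So the exponent in Theorem~\ref{thm:growth} (ii) is optimal for every value $\pi(S)\geq2$.
\end{example}

\begin{example}[little $q$-Legendre polynomials]\label{ex:q}
Let $0<q<1$. The little $q$-Legendre polynomials, normalized at $0$, are orthogonal on the compact set $\{0\}\cup\{q^k:k\geq0\}$. They have a positive product formula on this set \cite{Ko91} as well as nonnegative linearization coefficients \cite{Ko95}. Their Plancherel weights
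\[
\frac{1-q^{2n+1}}{(1-q)q^n}
\]
grow exponentially. There is no conflict with Theorem~\ref{thm:growth}, since the product formula violates the support axioms. Thus positivity on both sides does not by itself restrict the growth to be polynomial.
\end{example}

\section{The duality theorem and its consequences for $L^1(K)$ and the Fourier algebra}\label{sec:duality}

\begin{theorem}\label{thm:duality}
Let $K$ be a strong hypergroup with dual $\Gamma$. Then
\[
\mathcal X^b(\Gamma)=\widehat\Gamma=\{\tilde x:x\in K\}.
\]
Moreover, $\Gamma$ is strong, and $x\mapsto\tilde x$ is a hypergroup isomorphism of $K$ onto $\widehat\Gamma$. In particular, every strong hypergroup is a Pontryagin hypergroup.
\end{theorem}

Given Theorem~\ref{thm:growth} (i), this can be deduced from Theorem~\ref{thm:jewett} and the result of Vogel and Voit quoted in Section~\ref{sec:intro}. For completeness we include the underlying spectral radius argument, which for groups goes back to Hulanicki (cf.\ \cite{Hu72}).

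\begin{proof}
Let $\psi\in\mathcal X^b(\Gamma)$. Then $\Psi(h):=\int h\psi\dd\pi$ is a nonzero multiplicative functional on the convolution algebra $C_c(\Gamma)$. If $h\in C_c(\Gamma)$ and $B:=\supp h$, then
\[
|\Psi(h)|^n\leq\|h^{*n}\|_1\leq\pi(B^n)^{1/2}\|\check h^n\|_2\leq\pi(B^n)^{1/2}\|\check h\|_\infty^{n-1}\|h\|_2.
\]
Taking $n$th roots and applying Theorem~\ref{thm:growth} (i), we get $|\Psi(h)|\leq\|\check h\|_\infty$.

The functions $\check h$ form a subalgebra of $C_0(K)$ which is closed under conjugation. Since $\pi$ has full support and the continuous functions $\tilde x$ are nonzero and pairwise distinct, this algebra separates points and has no common zero. By the Stone--Weierstrass theorem, it is dense. So $\check h\mapsto\Psi(h)$ extends to a nonzero multiplicative functional on $C_0(K)$, which is evaluation at some $x\in K$. Thus $\int h\psi\dd\pi=\int h\tilde x\dd\pi$ for all $h\in C_c(\Gamma)$, i.e., $\psi=\tilde x$.

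By Theorem~\ref{thm:jewett}, $x\mapsto\tilde x$ is therefore a homeomorphism of $K$ onto $\widehat\Gamma=\mathcal X^b(\Gamma)$. It maps $e$ to the constant character and turns the involution into complex conjugation. Finally,
\[
\tilde x(\gamma)\tilde y(\gamma)=\int_K\tilde z(\gamma)\dd(\delta_x*\delta_y)(z)\qquad(\gamma\in\Gamma).
\]
Hence the hypergroup structure transported from $K$ to $\widehat\Gamma$ is the one given by pointwise multiplication.
\end{proof}

\begin{corollary}\label{cor:symmetric}
If $K$ is strong, then $\mathcal X^b(K)=\widehat K=\supp\pi$, and the Banach $*$-algebra $L^1(K)$ is symmetric.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:duality} to the strong hypergroup $\Gamma$, whose dual is $K$. This gives $\mathcal X^b(K)=\widehat K$, and $\supp\pi=\widehat K$ holds by Theorem~\ref{thm:jewett}. The multiplicative functionals of $L^1(K)$ are given by the elements of $\mathcal X^b(K)$ \cite{Je75,BH95}, so all of them are Hermitian.
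\end{proof}

In particular, every strong hypergroup belongs to the class studied in \cite{CR78}. Next, recall from \cite{Mu07} that the Fourier algebra of a strong hypergroup is $A(K)=\{\check h:h\in L^1(\pi)\}$, with pointwise product and norm $\|h\|_1$.

\begin{corollary}\label{cor:fourier}
If $K$ is strong, then the nonzero multiplicative functionals on $A(K)$ are exactly the evaluations at points of $K$.
\end{corollary}

\begin{proof}
$A(K)$ is isomorphic to $L^1(\Gamma)$, whose structure space is $\mathcal X^b(\Gamma)=\{\tilde x:x\in K\}$.
\end{proof}

The growth estimates transfer to $K$ itself. They give necessary conditions for strongness which can be tested without knowing any character.

\begin{corollary}\label{cor:growthK}
Let $K$ be strong. Then $m(B^n)$ grows at most polynomially for every compact $B\subseteq K$, and $\sup_nm(B^{2n})/m(B^n)<\infty$ if $B$ is also a symmetric neighborhood of $e$. If $K$ is discrete and $m(\{e\})=1$, then
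\[
m\bigl((S\cup\{e\})^n\bigr)=O\bigl(n^{m(S)-1}\bigr)
\]
for every nonempty finite symmetric set $S\subseteq K\setminus\{e\}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:growth} to $\Gamma$. By Theorems~\ref{thm:duality} and~\ref{thm:jewett}, its dual is $K$ and its Plancherel measure is a Haar measure of $K$. If $K$ is discrete, then $\Gamma$ is compact, and the Plancherel measure belonging to its Haar probability measure has mass $1$ at $e$.
\end{proof}

\section{Open problems}\label{sec:open}

Our results leave the following questions unanswered.
\begin{enumerate}[(i)]
\item Let $B$ be a compact symmetric neighborhood of the unit in a strong hypergroup. Is there a real number $d$ such that $m(B^n)/n^d$ stays between two positive constants?
\item For which pairs $(K,S)$ is the exponent in Theorem~\ref{thm:growth} (ii) attained?
\item Example~\ref{ex:q} shows that polynomial growth fails without the support axioms. Does the identity $\mathcal X^b(\Gamma)=\{\tilde x:x\in K\}$ survive in that generality?
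\item Does Corollary~\ref{cor:fourier} extend to all regular Fourier hypergroups in the sense of \cite{Mu07}, including the noncommutative ones?
\end{enumerate}

\end{document}
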